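\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vphi}{\varphi}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Amenability and weak expectations]{Amenability and weak expectations for locally compact quantum groups}
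\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when amenability of a quantum group can be recovered from a $C^*$-algebra alone, with no module structure and no Kac assumption. For an arbitrary locally compact quantum group $\G$, we prove that $\h\G$ is amenable as soon as $C_0(\G)$ has a non-zero finite-dimensional representation. For compact $\G$, we prove that the weak expectation property of $C(\G)$ is equivalent to co-amenability whenever an entropy defect of the fusion algebra vanishes. This applies, in particular, to all fusion rules of subexponential growth.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Lance \cite{L}, a discrete group is amenable if and only if its reduced $C^*$-algebra is nuclear, and the weak expectation property (WEP) already suffices. Beyond discrete groups, extra structure is needed. Crann \cite{C} showed that the dual of a locally compact quantum group $\G$ is amenable if and only if $L^\infty(\G)$ is 1-injective as an operator $L^1(\G)$-module. Ng and Viselter \cite{NV} and Crann \cite{C2} gave $C^*$-algebraic counterparts, in which nuclearity of $C_0(\G)$ is combined with a state invariant under the adjoint action of $\h\G$.

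These conditions refer to the quantum group structure. That reference is known to be dispensable when the scaling group is trivial: nuclearity together with a tracial state then implies amenability \cite{NV}, and for compact Kac algebras no trace needs to be assumed \cite{Ru}. For general $\G$ one has Tomatsu's theorem in the compact case \cite{Tom} and the fact that a character on $C_0(\G)$ forces co-amenability \cite{BT}. Whether nuclearity of $C(\G)$ implies co-amenability of a compact quantum group $\G$ is recorded as open in \cite{NV}.

In this paper we obtain two results that place no restriction on the scaling group. The first holds for every locally compact quantum group: if $C_0(\G)$ has a non-zero finite-dimensional representation, then $\h\G$ is amenable. It follows that a tracial state suffices when $C_0(\G)$ is of type I. The obvious argument would show that the matrix trace is invariant, but this needs the associated co-representation to be admissible in the sense of \cite{DDS}. We instead use Hamana's rigidity method \cite{Ham} to construct another finite-dimensional action, to which the scaling group extends automatically.

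The second result concerns compact quantum groups. To a random walk $\mu$ on $\Irr(\G)$ we attach a number $\delta(\mu)$, which compares the Shannon entropy of the walk with the norms of sums of characters. When $\delta(\mu)=0$ we prove
$$C(\G)\text{ has the WEP}\iff C(\G)\text{ is nuclear}\iff \G\text{ is co-amenable}.$$
The hypothesis depends only on the fusion rules and quantum dimensions. The idea is that the WEP forces Izumi's Poisson integral \cite{Iz} to lose information at a sublinear rate, while on a minimal tempered subgroup it always loses a definite amount. This is modelled on the entropy criteria of Kaimanovich and Vershik \cite{KV} and Hiai and Izumi \cite{HI}. For groups, entropy and rapid decay are related in \cite{ALSW}.

We do not settle either problem in full. We cannot remove the hypothesis $\delta(\mu)=0$ from the second result, nor replace the finite-dimensional representation in the first by nuclearity and an arbitrary trace.

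Section 2 collects the required facts on relative entropy and decomposable maps. Section 3 fixes notation for quantum groups and proves a norm estimate for their matrix coefficients. Section 4 studies the entropy of the adjoint action. The main results and their applications are in Section 5.

\section{Preliminaries}

We write $S(\rho\|\sigma)$ for the relative entropy of normal states on a von Neumann algebra $M$, and $S(\vphi)$ for the entropy of a state on a finite-dimensional algebra. We use monotonicity under unital completely positive (ucp) maps, Pinsker's inequality, and the chain rule for conditional expectations \cite{OP}.

For $t>0$ and $w\in M$, put
$$G_t(w)=2\,\mathrm{Re}\,(\rho-\sigma)(w)-\rho(w^*w)-t^{-1}\sigma(ww^*),\qquad g_t=\sup_{w\in M}G_t(w)\geq0 .$$
Then
\begin{equation}\label{e:kosaki}
S(\rho\|\sigma)=\int_0^\infty \frac{g_t}{t(1+t)^2}\,dt .
\end{equation}
This is Kosaki's formula \cite{Ko},
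$$S(\rho\|\sigma)=\int_0^\infty\Big(\frac1{1+t}-\inf_x\big[\rho((1-x)^*(1-x))+t^{-1}\sigma(xx^*)\big]\Big)\frac{dt}t,$$
after the substitution $x=(t+w)/(1+t)$.

If $\rho$ and $\sigma$ are given by vectors $\xi$ and $\eta$ in a normal representation of $M$, then
\begin{equation}\label{e:fidelity}
S(\rho\|\sigma)\geq-2\log\sup\{|\la y\xi,\eta\ra| : y\in M',\ \norm y\leq1\}.
\end{equation}
Indeed, the supremum does not depend on the representation \cite{Al}, and in the standard form the inequality is Jensen's.

For a state $\rho$ on $R\ten M$ with $R$ finite-dimensional, let $I(R:M)=S(\rho\|\rho_R\ten\rho_M)$. Juxtaposition inside $I$ denotes the tensor product. If a state on $R_1\ten\cdots\ten R_n\ten M$ restricts to a product state on $R_1\ten\cdots\ten R_n$, the chain rule gives
\begin{equation}\label{e:chain}
I(R_1\cdots R_n:M)=\sum_{j=1}^nI(R_j:R_{j+1}\cdots R_nM)=\sum_{j=1}^nI(R_j:R_1\cdots R_{j-1}M).
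\end{equation}
The \emph{purification} of a density matrix $D$ on $H$, with eigenbasis $(e_i)$ and eigenvalues $D_i$, is the state on $\mc B(\bar H)\ten\mc B(H)$ given by $\sum_iD_i^{1/2}\bar e_i\ten e_i$.

A $C^*$-algebra $A\subseteq\mc B(H)$ has the \emph{WEP} if $A\subseteq A^{**}$ extends to a ucp map $\mc B(H)\to A^{**}$. Nuclear $C^*$-algebras have the WEP. We need two facts on decomposable maps \cite{Ha,Pi}. First, $\norm T_{dec}=\norm T_{cb}$ for maps into $\mc B(H)$. Second, $T\ten\id$ has norm at most $\norm T_{dec}$ between maximal tensor products.

\section{Locally Compact Quantum Groups}

We follow the conventions of \cite{C,KuV}. Thus $\Gam$ is the co-multiplication of $\G$, $C_0(\G)$ is the reduced $C^*$-algebra, and $x\star f=(f\ten\id)\Gam(x)$ for $x\in L^\infty(\G)$ and $f\in L^1(\G)$. Dual objects carry a hat. In particular, $\h\Gam(y)=\h W^*(1\ten y)\h W$, where $\h W\in M(C_0(\h\G)\ten_{\min}C_0(\G))$. The scaling group of $\h\G$ satisfies $\h\Gam\circ\h\tau_t=(\h\tau_t\ten\h\tau_t)\circ\h\Gam$, and the antipode is $\h R\circ\h\tau_{-i/2}$. The dual $\h\G$ is \emph{amenable} if some state $m$ on $L^\infty(\h\G)$ satisfies $m(y\star f)=f(1)m(y)$ for all $y$ and $f$.

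For the rest of this section $\G$ is compact, with Haar state $h$, Hopf $*$-algebra $\Pol(\G)$, co-unit $\varepsilon$ and reduced $C^*$-algebra $C(\G)$. The following facts can be found in \cite{NT}. A finite-dimensional unitary representation $w\in\mc B(H_w)\ten\Pol(\G)$ has a character $\chi_w$, a Woronowicz matrix $Q_w$ and a quantum dimension $d_w=\Tr\,Q_w=\Tr\,Q_w^{-1}$. We write $u^\beta$ for a representative of $\beta\in\Irr(\G)$. In a basis diagonalizing $Q_\beta$,
\begin{equation}\label{e:haar}
h((u^\beta_{ij})^*u^\beta_{kl})=\delta_{ik}\delta_{jl}\frac{Q_i^{-1}}{d_\beta},\qquad h(u^\beta_{ij}a)=Q_iQ_j\,h(au^\beta_{ij}),\quad a\in L^\infty(\G).
\end{equation}
If $\bar w$ is the unitary conjugate of $w$, then $\sum_iQ_i^{-1/2}\bar e_i\ten e_i$ is invariant under $\bar w\ten w$. Consequently, the partial trace $\Tr(Q_w^{-1}\,\cdot\,)\ten\id$ maps $\mathrm{End}(w\ten w')$ into $\mathrm{End}(w')$.

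Each $w$ defines a representation $\pi_w$ of $\ell^\infty(\h\G)=\prod_\beta\mc B(H_\beta)$ with range $\mathrm{End}(w)'$. We have $\pi_{w\ten w'}=(\pi_w\ten\pi_{w'})\circ\Delta$, where $\Delta$ is the dual co-multiplication up to a flip. For a finite set $A\subseteq\Irr(\G)$ we put $\chi_A=\sum_{\beta\in A}\chi_\beta$. The norm of $\chi_w$ in $C(\G)$ equals the norm on $\ell^2(\Irr(\G))$ of the fusion matrix $(N_{w\delta}^\gamma)_{\gamma,\delta}$.

\begin{prop}\label{p:cb} Let $\G$ be a compact quantum group and let $w$ be an $n$-dimensional unitary representation. For every Hilbert space $E$ and $z\in M_n(\mc B(E))$,
$$\Big\|\sum_{i,j}w_{ij}\ten z_{ji}\Big\|_{\min}\leq\norm{\chi_w}\norm z.$$
If $C(\G)$ has the WEP and $\pi:C(\G)\to P$ is a unital $*$-homomorphism into a von Neumann algebra, then $\norm{\sum_{i,j}\pi(w_{ij})z_{ji}}\leq\norm{\chi_w}\norm z$ for all $z\in M_n(P')$.
\end{prop}

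\begin{proof} The sums do not depend on the basis, so we may take all Woronowicz matrices to be diagonal. The vectors $(d_\delta Q_k)^{1/2}u^\delta_{kl}$ form an orthonormal basis of $L^2(\G)$, which identifies it with $\bigoplus_\delta\bar H_\delta\ten H_\delta$.

Decompose $w\ten u^\delta$ by isometric intertwiners $V:H_\gamma\to H_w\ten H_\delta$, and put $T_i=V^*(e_i\ten\,\cdot\,)$. Then
$$\sum_iT_iT_i^*=1,\qquad \sum_iQ_i^{-1}T_i^*T_i=\frac{d_\gamma}{d_\delta}\,1 .$$
The second sum is the partial trace of $VV^*$, hence a scalar, and the scalar is found by applying $\Tr(Q_\delta^{-1}\,\cdot\,)$. We have
$$w_{ij}u^\delta_{kl}=\sum_{\gamma,V}\sum_{m,m'}V_{ik,m}\,u^\gamma_{mm'}\,\overline{V_{jl,m'}},$$
and $V_{ik,m}=0$ unless $Q_m=Q_iQ_k$. So the $(\gamma,\delta)$ block of $w_{ij}$ is
$$\sum_V(d_\delta/d_\gamma)^{1/2}Q_i^{-1/2}\,\bar T_i\ten T_j .$$
Each $V$ therefore contributes to $\sum w_{ij}\ten z_{ji}$ the product of the row $(1\ten T_j)_j$, the matrix $z$, and the column $((d_\delta/d_\gamma)^{1/2}Q_i^{-1/2}\bar T_i\ten1)_i$. The row and the column have norm one. Hence the $(\gamma,\delta)$ block has norm at most $N^\gamma_{w\delta}\norm z$, which proves the first claim.

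That claim says that $T:M_n\to\mc B(L^2(\G))$, $T(e_{ji})=w_{ij}$, satisfies $\norm T_{dec}=\norm T_{cb}\leq\norm{\chi_w}$. By the WEP, $\pi$ extends to a ucp map $\mc B(L^2(\G))\to P$. Thus $\pi\circ T:M_n\to P$ has decomposable norm at most $\norm{\chi_w}$. Now tensor with $\id_{P'}$ and apply the product map on $P\ten_{\max}P'$.
\end{proof}

A closed subgroup $\Hb$ of $\G$ is a Hopf $*$-algebra quotient $\Pol(\G)\to\Pol(\Hb)$. We call $\Hb$ \emph{tempered} if its Haar state, viewed on $\Pol(\G)$, is bounded on $C(\G)$. Equivalently, the quotient map extends to $C(\G)\to C(\Hb)$; compare the co-amenable quotients of \cite{KKSV}. A tempered subgroup of a tempered subgroup is tempered.

\begin{prop}\label{p:minimal} Every compact quantum group has a minimal tempered subgroup.\end{prop}

\begin{proof} The quantum group $\G$ is tempered in itself. Given a decreasing chain $(\Hb_i)$ of tempered subgroups, let $\Hb$ be defined by the union of their ideals. In each finite-dimensional $w$, the spaces of $\Hb_i$-invariant vectors increase to the space of $\Hb$-invariant vectors. The projections onto these spaces are $(\id\ten h_{\Hb_i})(w)$ and $(\id\ten h_\Hb)(w)$. So $h_{\Hb_i}\to h_\Hb$ pointwise on $\Pol(\G)$, and $\Hb$ is tempered. Zorn's lemma applies.\end{proof}

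\section{$\h\G\curvearrowright L^\infty(\Hb)$}

Let $\G$ be a compact quantum group. A finitely supported probability measure $\mu$ on $\Irr(\G)$ is \emph{generating} if it charges the trivial representation and every irreducible occurs in a tensor power of $u=\bigoplus_{\beta\in\mathrm{supp}\,\mu}u^\beta$. Fix such a $\mu$.

Let $\vphi$ be the state on $\mc A=\mc B(H_u)$ with density $D=\bigoplus_\beta\mu(\beta)Q_\beta^{-1}/d_\beta$. Put $\mc B_n=\mathrm{End}(u^{\ten n})'\subseteq\mc A^{\ten n}$. Since $D^{\ten n}$ is $Q^{-1}$ times an intertwiner, the restriction of $\vphi^{\ten n}$ to $\mc B_n\cong\bigoplus_{\beta\in\mathrm{supp}\,\mu_n}\mc B(H_\beta)$ has a density of the form
$$D_n=\bigoplus_\beta\mu_n(\beta)Q_\beta^{-1}/d_\beta .$$
Here $\mu_n$ is the $n$-th convolution power of $\mu$ in the sense of \cite{HI}.

Let $H(\mu_n)$ be the Shannon entropy of $\mu_n$. For a partition $\mc P$ of $\mathrm{supp}\,\mu_n$, let $H(\mc P)$ be the entropy of $(\mu_n(A))_{A\in\mc P}$. Define the \emph{entropy defect} of $\mu$ by
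\begin{equation}\label{e:defect}
\begin{split}
\delta_n&=\min_{\mc P}\Big(2H(\mc P)+2\sum_{A\in\mc P}\mu_n(A)\log\norm{\chi_A}\Big)-H(\mu_n),\\
\delta(\mu)&=\liminf_{n}\delta_n/n .
\end{split}
\end{equation}
Since $\norm{\chi_A}\geq|A|^{1/2}$, we have $\delta_n\geq0$.

Fix a tempered subgroup $\Hb$. In this section $P=L^\infty(\Hb)$, the symbols $h$, $\Gam$ and $\varepsilon$ refer to $\Hb$, and $v$ is the restriction of $u$ to $\Hb$. For $a\in P$ put
$$\alpha_n(a)=v^{\ten n}(1\ten a)(v^{\ten n})^*\in\mc A^{\ten n}\ten P,\qquad \Phi_n(a)=(\id\ten h)\alpha_n(a).$$
Then $\Phi_n(a)$ commutes with all intertwiners of $v^{\ten n}$, so it lies in $\mc B_n$. The map $\alpha_{m+n}$ is obtained from $\alpha_n$ by applying $\alpha_m$ to the $P$-leg and placing the new legs on the left.

Both $Q_u$ and $Q_v$ implement the square of the antipode on $v$. Hence $D^{\ten n}=Q_{v^{\ten n}}^{-1}K_n$ for a positive intertwiner $K_n$ of $v^{\ten n}$. Let $\vphi_n'$ be the state with density $Q_{v^{\ten n}}K_n$. For an irreducible representation $w$ of $\Hb$, the second formula in \eqref{e:haar} gives $\sum_iQ_i^{-1}h(w_{ij}aw_{il}^*)=\delta_{jl}Q_jh(a)$. Therefore
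\begin{equation}\label{e:kms}
(\vphi^{\ten n}\ten h)\big(v^{\ten n}X(v^{\ten n})^*\big)=(\vphi_n'\ten h)(X),\qquad X\in\mc A^{\ten n}\ten P .
\end{equation}
In particular, $\vphi^{\ten n}\circ\Phi_n=h$ and $(\vphi\ten\id)\circ\Phi_{n+1}=\Phi_n$.

Regard $\Phi_n$ as a contraction between the GNS spaces of $h$ and $\vphi^{\ten n}$. The operators $\Theta_n=\Phi_n^*\Phi_n$ then increase to a positive contraction $\Theta$ on $L^2(\Hb)$. This operator appears in \cite{INT}, and the next argument is close to the description of coideals of quotient type in \cite{Tom2}.

\begin{prop}\label{p:fixed} If $\Hb$ is a minimal tempered subgroup, then $\ker(1-\Theta)=\C1$.\end{prop}

\begin{proof} Write $w=v^{\ten n}$. By \eqref{e:kms}, $\Phi_n^*(b)=(\vphi_n'\ten\id)(w^*(b\ten1)w)$. Applying the invariance of $h$ to $\alpha_n(a)$ gives
$$w^*(\Phi_n(a)\ten1)w=\Phi_n(a_{(2)})\ten a_{(1)},\qquad a\in\Pol(\Hb).$$
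So $\Theta_n=(\id\ten\om_n)\Gam$ on $\Pol(\Hb)$, where $\om_n=\vphi_n'\circ\Phi_n$ is a normal state. Hence $\Theta=(\id\ten\om)\Gam$ for a state $\om$ on $C(\Hb)$. As $\Theta$ preserves the Peter--Weyl decomposition, it suffices to show that $Y=\{a\in\Pol(\Hb):\Theta a=a\}$ equals $\C1$.

The map $\Theta$ is ucp and preserves the faithful state $h$, so $Y$ is a unital $*$-algebra. Also $\Gam(Y)\subseteq\Pol(\Hb)\ten Y$, and $\om=\varepsilon$ on $Y$. Writing $\alpha_1(a)=(a_{ij})$ in an eigenbasis of $D$, we have
$$\norm a_2^2-\norm{\Phi_{n+1}(a)}_2^2=\sum_{i,j}D_j\big(\norm{a_{ij}}_2^2-\norm{\Phi_n(a_{ij})}_2^2\big).$$
Letting $n\to\infty$ shows that $a\in Y$ implies $a_{ij}\in Y$. Since $\mu$ is generating, $Y$ is invariant under $a\mapsto x_{(1)}aS(x_{(2)})$ for every $x\in\Pol(\Hb)$, where $S$ is the antipode.

Put $Y^+=Y\cap\ker\varepsilon$. The identity $xa=x_{(1)}aS(x_{(2)})x_{(3)}$ and its adjoint show that $\mc I=\Pol(\Hb)Y^+=Y^+\Pol(\Hb)$ is a two-sided $*$-ideal. It is a coideal, because $\Gam(a)-a\ten1\in\Pol(\Hb)\ten Y^+$ for $a\in Y$. So $\mc I$ defines a closed subgroup $\K$ of $\Hb$.

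For $a\in Y^+$ we have $\om(a^*a)=\varepsilon(a^*a)=0$. Thus $\om$ vanishes on $\mc I$, and so $\om\star h_\K=h_\K$. Since $C(\Hb)^*$ is an ideal in the dual of the universal $C^*$-algebra, $h_\K$ is bounded on $C(\Hb)$. Hence $\K$ is tempered. By minimality $\mc I=0$, that is, $Y=\C1$.
\end{proof}

Let $\Om$ be the purification of $D$, a state on $R\ten\mc A$ with $R=\mc B(\bar H_u)$. We also write $\vphi$ for its restriction to $R$. Define
$$I_n=I(R_1\cdots R_n:P),\qquad J_n=I(R_1\cdots R_n:\mc B_n),$$
using the states $\Om^{\ten n}\circ(\id\ten\Phi_n)$ and $\Om^{\ten n}$, respectively.

The multiplicity spaces in $u^{\ten n}$ only contribute, on each block, a common tensor factor to the two states being compared. So $I_n$ and $J_n$ may be computed with the purification of $D_n$ in place of $\Om^{\ten n}$. In particular,
\begin{equation}\label{e:J}J_n=2S(D_n)-H(\mu_n).\end{equation}

The next proposition is the key step. It shows that a positive rate of information cannot survive the passage from $\mc B_n$ to $P$ without loss.

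\begin{prop}\label{p:strict} The limit $s=\lim_nI_n/n$ exists. If $\Hb$ is a minimal tempered subgroup and $s>0$, then $\liminf_nJ_n/n>s$.\end{prop}

\begin{proof} On the algebraic tensor product $\mc D=R_0\ten P\ten\bigotimes_{j\geq1}(R_j\ten\mc A_j)$ consider the states
$$\rho=(\Om\circ(\id\ten\Phi_1))\ten\Om^{\ten\infty},\qquad\sigma=\vphi\ten h\ten\Om^{\ten\infty}.$$
Since $\Om$ is dominated by a multiple of $\vphi\ten\vphi$, we have $\rho\leq C\sigma$ for some constant $C$. Let
$$\mc D_k^0=R_0\ten R_1\ten\cdots\ten R_k\ten\alpha_k(P),\qquad\mc D_k=\mc D_k^0\ten\bigotimes_{j>k}(R_j\ten\mc A_j).$$
The algebras $\mc D_k$ decrease, because $\alpha_{k+1}(P)\subseteq\alpha_k(P)\ten\mc A_{k+1}$.

Let $g_t^k$ be the supremum over $\mc D_k^0$ of the functional $G_t$ associated with $\rho$ and $\sigma$. Slicing by $\Om$ on the legs $j>k$ preserves both states, so $g_t^k$ is also the supremum over $\mc D_k$. Hence $g^k_t$ decreases to a limit $g_t^\infty$. Let $i_k$ be the relative entropy of $\rho$ and $\sigma$ on $\mc D_k^0$. By \eqref{e:chain}, $I_n=\sum_{k<n}i_k$. Therefore, by \eqref{e:kosaki},
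$$s=\lim_ki_k=\int_0^\infty\frac{g_t^\infty}{t(1+t)^2}\,dt .$$

For $N\geq0$, consider $\mc B_{N+k+1}$ with its legs numbered $-N,\dots,k$. Let $\rho'$ be the state on $R_0\ten\cdots\ten R_k\ten\mc B_{N+k+1}$ given by $\vphi$ on the negative legs and $\Om$ on the others. Let $\sigma'$ be the same state with $\Om$ replaced by $\vphi\ten\vphi$ on leg $0$. Denote their relative entropy by $j_{N,k}$, and the corresponding supremum in \eqref{e:kosaki} by $g_t^{N,k}$. By \eqref{e:chain},
\begin{equation}\label{e:Jsum}J_n=\sum_{N+k+1=n}j_{N,k}.\end{equation}

Applying $\Phi_{N+1}$ to the $P$-leg gives a ucp map from $\mc D_k^0$ into $R_0\ten\cdots\ten R_k\ten\mc B_{N+k+1}$, which pulls $\rho',\sigma'$ back to $\rho,\sigma$. Write the GNS space of $\sigma$ as $L^2(\Hb)\ten E$, and let $[w]$ denote the vector of $w\in\mc D$. The Schwarz inequality and $\Theta_{N+1}\leq\Theta$ give
\begin{equation}\label{e:gain}
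g_t^{N,k}\geq G_t(w)+t^{-1}\big\la((1-\Theta)\ten1)[w^*],[w^*]\big\ra,\qquad w\in\mc D_k^0 .
\end{equation}

Fix $t$ with $g_t^\infty>0$, and choose $w_k\in\mc D_k^0$ with $G_t(w_k)\geq g_t^k-1/k$. For $l\geq k$ the midpoint of $w_k$ and $w_l$ lies in $\mc D_k$. The parallelogram law then gives
$$\tfrac12\big(G_t(w_k)+G_t(w_l)\big)+\tfrac1{4t}\norm{[w_k^*]-[w_l^*]}^2\leq g_t^k .$$
So $[w_k^*]$ converges to a vector $\xi$.

The functional $\rho-\sigma$ vanishes on elements whose $P$-leg is scalar. Together with $\rho\leq C\sigma$, this gives
$$|(\rho-\sigma)(w)|\leq(1+C^{1/2})\,\mathrm{dist}([w^*],1\ten E).$$
As $2\,\mathrm{Re}\,(\rho-\sigma)(w_k)\geq G_t(w_k)\to g_t^\infty>0$, we conclude that $\xi\notin1\ten E$. By Proposition \ref{p:fixed}, $\la((1-\Theta)\ten1)\xi,\xi\ra>0$. Hence \eqref{e:gain} yields
$$\liminf_k\,\inf_Ng_t^{N,k}>g_t^\infty .$$

The non-strict inequality holds for every $t$. If $s>0$, the strict one holds on a set of positive measure. By Fatou's lemma, $\liminf_k\inf_Nj_{N,k}>s$, and \eqref{e:Jsum} completes the proof.
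\end{proof}

The WEP gives an estimate in the opposite direction.

\begin{prop}\label{p:lower} If $C(\G)$ has the WEP, then $I_n\geq J_n-\delta_n-O(\log n)$ for every tempered subgroup $\Hb$.\end{prop}

\begin{proof} Let $\mc P$ attain the minimum in \eqref{e:defect}. The eigenvalues of $D_n$ lie in $[c^n,1]$, where $c>0$ is the least eigenvalue of $D$. Split $\bigoplus_\beta H_\beta$ first according to $\mc P$, and then according to the dyadic interval containing the eigenvalue of $D_n$. This gives projections $p_a$ commuting with $D_n$. Their weights $\lambda_a=\Tr(p_aD_n)$ have entropy at most $H(\mc P)+O(\log n)$.

Put $F_a=p_aD_n/\lambda_a$. The non-zero eigenvalues of $F_a$ agree up to a factor of $2$. Therefore
\begin{equation}\label{e:flat}
-\sum_a\lambda_a\log\norm{F_a}\geq\sum_a\lambda_aS(F_a)-\log2\geq S(D_n)-H(\mc P)-O(\log n).
\end{equation}

Fix $a$, let $A\in\mc P$ be the block containing it, and let $w=\bigoplus_{\beta\in A}u^\beta$. We use the same letter for the restriction of $w$ to $\Hb$. Choose an eigenbasis $(e_i)$ of $F_a$ in $H_w$, with eigenvalues $f_i$, and let $\zeta\in L^2(\Hb)$ be the cyclic vector. Compressing the two states that define $I_n$ to $\mc B(\overline{p_aH_w})\ten P$ and normalizing, we obtain states $\rho_a$ and $\sigma_a$. They are given by the vectors
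$$\xi=\sum_{i,j}f_i^{1/2}\,\bar e_i\ten e_j\ten w_{ij}^*\zeta,\qquad\eta=\sum_if_i^{1/2}\,\bar e_i\ten e_i\ten\zeta$$
in $\overline{p_aH_w}\ten H_w\ten L^2(\Hb)$. The commutant in this representation is $\mc B(H_w)\ten P'$. For a contraction $y$ in the commutant, put $z=y^*(F_a\ten1)$. Proposition \ref{p:cb} gives
$$|\la y\xi,\eta\ra|=\Big|\sum_{i,j}f_i\la y_{ij}w_{ij}^*\zeta,\zeta\ra\Big|\leq\Big\|\sum_{i,j}w_{ij}z_{ji}\Big\|\leq\norm{F_a}\norm{\chi_A}.$$
By \eqref{e:fidelity}, $S(\rho_a\|\sigma_a)\geq-2\log\norm{F_a}-2\log\norm{\chi_A}$. By monotonicity, $I_n\geq\sum_a\lambda_aS(\rho_a\|\sigma_a)$. Combining this with \eqref{e:flat}, \eqref{e:J} and \eqref{e:defect} proves the claim.
\end{proof}

\begin{prop}\label{p:zero} If $\liminf_nJ_n/n=0$, then $\h\G$ is amenable.\end{prop}

\begin{proof} Write $\pi_m=\pi_{u^{\ten m}}$, and let $b_m=I(R_1:\ell^\infty(\h\G))$ for the state $r\ten f\mapsto\Om^{\ten m}(r\ten\pi_m(f))$. We claim that $\sum_{m\leq n}b_m\leq J_n$.

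Fix $k\leq n$ and put $w=u^{\ten(k-1)}$. Since $D^{\ten(k-1)}$ is $Q_w^{-1}$ times a positive intertwiner, the vector defining $\Om^{\ten(k-1)}$ is invariant under $\bar w\ten w$. The homomorphism $\pi_{\bar w\ten u^{\ten n}}$ takes values in $R_1\ten\cdots\ten R_{k-1}\ten\mc B_n$, and its compression by this vector is $\pi_{n-k+1}$. Hence
$$I(R_k:R_1\cdots R_{k-1}\mc B_n)\geq b_{n-k+1},$$
and the claim follows from \eqref{e:chain}.

Thus $b_m\to0$ along a subsequence. Put $\psi_m=\vphi^{\ten m}\circ\pi_m$. By Pinsker's inequality and the faithfulness of $\vphi$,
$$\norm{(\pi_u\ten\psi_{m-1})\Delta(f)-\psi_m(f)1}\to0,\qquad f\in\ell^\infty(\h\G),$$
along that subsequence. As $u$ contains the trivial representation, it also follows that $\psi_m-\psi_{m-1}\to0$ pointwise. So a weak* cluster point $\psi$ satisfies $(\pi_u\ten\psi)\Delta(f)=\psi(f)1$. The same then holds for every tensor power of $u$. Since $\mu$ is generating, $\psi$ is an invariant mean.
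\end{proof}

\section{Main Results \& Applications}

We begin with the result for arbitrary locally compact quantum groups. An invariant mean is the same thing as a ucp module map of rank one, and the point is that any finite rank will do.

\begin{thrm}\label{t:finiterank} Let $\G$ be a locally compact quantum group. The following conditions are equivalent:
\begin{enumerate}
\item $\h\G$ is amenable;
\item there is a ucp right $L^1(\h\G)$-module map of finite rank on $L^\infty(\h\G)$.
\end{enumerate}
They hold whenever $C_0(\G)$ has a non-zero finite-dimensional $*$-representation.
\end{thrm}

\begin{proof} Put $N=L^\infty(\h\G)$, and let $\mc S$ be the convex semigroup of ucp right $L^1(\h\G)$-module maps on $N$. These are the ucp maps $\Psi$ with $\h\Gam\circ\Psi=(\id\ten\Psi)\circ\h\Gam$. They need not be normal, and $\id\ten\Psi$ is defined by slicing.

$(1)\Rightarrow(2)$: Take $y\mapsto m(y)1$ for an invariant mean $m$.

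$(2)\Rightarrow(1)$: If $\Psi\in\mc S$ has finite rank, its Ces\`aro means converge in norm to an idempotent in $\mc S$ whose range is the fixed space of $\Psi$. So there is an idempotent $\Phi\in\mc S$ of least possible rank. Put $X=\Phi(N)$.

The space $X$ is \emph{rigid}: every ucp module map $T:X\to X$ is the identity. Indeed, the Ces\`aro limit of $T\Phi$ lies in $\mc S$ and has the fixed space of $T$ as its range, so this space is all of $X$.

With the product $x\cdot y=\Phi(xy)$, the operator system $X$ is a finite-dimensional $C^*$-algebra \cite{CE}. The map $\alpha=\h\Gam|_X:X\to N\ten X$ satisfies
$$\alpha(x\cdot y)=(\id\ten\Phi)(\alpha(x)\alpha(y)),$$
so it is an action of $\h\G$ on this $C^*$-algebra.

We now extend the scaling group to $X$. Put $\theta_t=\Phi\circ\h\tau_t|_X$. This is a ucp map on $X$, and
\begin{equation}\label{e:cov}\alpha\circ\theta_t=(\h\tau_t\ten\theta_t)\circ\alpha .\end{equation}
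Hence $\theta_{-s-t}\theta_s\theta_t$ is a ucp module map, and equals the identity by rigidity. So $\theta$ is a one-parameter group of $*$-automorphisms of $X$.

The group $\theta$ is continuous. If $t_n\to t$, any limit point $\theta'$ of $(\theta_{t_n})$ in the compact group $\mathrm{Aut}(X)$ satisfies $\alpha\circ\theta'=(\h\tau_t\ten\theta')\circ\alpha$. By rigidity, $\theta_{-t}\theta'=\id$.

Let $V\in N\ten\mc B(L^2(X))$ be the canonical unitary implementation of $\alpha$ \cite{Va}, normalized so that $\alpha(x)=V^*(1\ten x)V$ and $(\h\Gam\ten\id)(V)=V_{13}V_{23}$. It depends only on the quantum group and the action, and not on a choice of weight on $X$ or a normalization of the Haar weights. By \eqref{e:cov}, the pair $(\h\tau_t,\theta_t)$ is an automorphism of these data. Therefore
$$(\h\tau_t\ten\mathrm{Ad}\,B^{it})(V)=V,$$
where $B^{it}$ is the standard implementation of $\theta_t$.

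In an eigenbasis of $B$, with eigenvalues $B_i$, this reads $\h\tau_t(V_{ij})=(B_j/B_i)^{it}V_{ij}$. The antipode sends $V_{ij}$ to $V_{ji}^*$, so
$$V_{ji}^*=(B_j/B_i)^{1/2}\,\h R(V_{ij}).$$
As $\h R$ is a $*$-anti-automorphism, the matrix with $(j,i)$ entry $\h R(V_{ij})$ is unitary. Hence the matrix $(V_{ij}^*)$ is invertible. It follows that the entries of $V$ generate a compact matrix quantum group $(\mc C,\h\Gam|_{\mc C})$ \cite{Wo,NT}. Let $\kappa$ be its Haar state.

Since $\alpha(X)\subseteq\mc C\ten X$, any state $\om$ on $X$ yields a state $m_0=(\kappa\ten\om)\circ\alpha$ satisfying $(\id\ten m_0)\alpha(x)=m_0(x)1$. Then $m_0\circ\Phi$ is an invariant mean on $N$.

Finally, let $\pi:C_0(\G)\to M_n$ be a non-degenerate $*$-representation. Extend it to a ucp map $E:\mc B(L^2(\G))\to M_n$. Then $(\id\ten E)(\h W)$ is the unitary $U=(\id\ten\pi)(\h W)$. So $\h W$ lies in the multiplicative domain of $\id\ten E$, as in \cite{NV}. With $m=\mathrm{tr}\circ E|_N$, we obtain
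$$(\id\ten m)\h\Gam(y)=(\id\ten\mathrm{tr})\big(U^*(1\ten E(y))U\big),\qquad y\in N.$$
The left side defines an element of $\mc S$, and the right side shows that its rank is at most $n^2$.
\end{proof}

\begin{cor} Let $\G$ be a locally compact quantum group. Suppose that $C_0(\G)$ is of type I and has a tracial state, or that $L^\infty(\G)$ has a non-zero finite type I summand. Then $\h\G$ is amenable, and $L^\infty(\G)$ is $1$-injective in $\mathbf{mod}-L^1(\G)$.\end{cor}

\begin{proof} In both cases some representation of $C_0(\G)$ generates a non-zero finite type I von Neumann algebra. Passing to a homogeneous summand gives a non-zero $*$-homomorphism $C_0(\G)\to C(Z,M_n)$ with $Z$ compact. Evaluation at a suitable point of $Z$ is a non-zero finite-dimensional representation. Apply Theorem \ref{t:finiterank} and \cite[Theorem 5.1]{C}.\end{proof}

For compact quantum groups of zero entropy defect, neither a trace nor a module structure is needed.

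\begin{thrm}\label{t:wep} Let $\G$ be a compact quantum group admitting a generating measure $\mu$ with $\delta(\mu)=0$. The following conditions are equivalent:
\begin{enumerate}
\item $\G$ is co-amenable;
\item $L^\infty(\G)$ is $1$-injective in $\mathbf{mod}-L^1(\G)$;
\item $C(\G)$ is nuclear;
\item $C(\G)$ has the WEP.
\end{enumerate}
\end{thrm}

\begin{proof} Conditions (1) and (2) are both equivalent to amenability of $\h\G$, by \cite{Tom} and \cite[Theorem 5.1]{C}. The implication $(1)\Rightarrow(3)$ is in \cite{BT}, and $(3)\Rightarrow(4)$ holds for any $C^*$-algebra.

$(4)\Rightarrow(1)$: Choose a minimal tempered subgroup by Proposition \ref{p:minimal}, and let $s=\lim_nI_n/n$. Since $\delta(\mu)=0$, Proposition \ref{p:lower} gives $\liminf_nJ_n/n\leq s$. By Proposition \ref{p:strict} this forces $s=0$. Hence $\liminf_nJ_n/n=0$, and $\h\G$ is amenable by Proposition \ref{p:zero}.
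\end{proof}

\begin{cor}\label{c:classes} Let $\G$ be a compact quantum group with a generating measure $\mu$. The conditions of Theorem \ref{t:wep} are equivalent in each of the following cases:
\begin{enumerate}
\item the fusion rules have subexponential growth, meaning that $\sum_{\beta\subseteq u^{\ten n}}\norm{\chi_\beta}=e^{o(n)}$;
\item $H(\mu_n)+\sum_\beta\mu_n(\beta)\log\norm{\chi_\beta}=o(n)$;
\item $\norm{\chi_A}\leq e^{o(n)}|A|^{1/2}$, uniformly over subsets $A$ of $\mathrm{supp}\,\mu_n$.
\end{enumerate}
\end{cor}

\begin{proof} We check that $\delta(\mu)=0$. In case (1), use the trivial partition in \eqref{e:defect}. In case (2), use the partition into singletons.

In case (3), partition $\mathrm{supp}\,\mu_n$ into the sets $A_j=\{\beta:2^{-j-1}<\mu_n(\beta)\leq2^{-j}\}$. Since $\mu_n(\beta)\geq c^n$ on the support, only $O(n)$ of them are non-empty. As $|A_j|\leq2^{j+1}$, we have
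$$\sum_j\mu_n(A_j)\log|A_j|\leq H(\mu_n)+\log2,$$
and hence $\delta_n=o(n)$.
\end{proof}

\begin{cor} Let $\G$ be a compact quantum group with the fusion rules of a compact Lie group $K$. Then $C(\G)$ has the WEP if and only if every irreducible representation of $\G$ has the same dimension as the corresponding representation of $K$.\end{cor}

\begin{proof} The norm $\norm{\chi_\beta}$ depends only on the fusion rules, so it is the dimension of the corresponding representation of $K$. By Weyl's dimension formula, Corollary \ref{c:classes}(1) applies. Finally, $\G$ is co-amenable if and only if $\norm{\chi_\beta}=\dim H_\beta$ for all $\beta$ \cite{NT}.\end{proof}

\begin{remark} The hypothesis $\delta(\mu)=0$ enters only when Propositions \ref{p:strict} and \ref{p:lower} are compared. Those propositions, with Proposition \ref{p:zero}, hold for every generating measure. Consequently, if some non-co-amenable compact matrix quantum group has a nuclear reduced $C^*$-algebra, then every generating random walk on its fusion algebra has strictly positive entropy defect. We do not know whether such a quantum group exists.\end{remark}

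\end{document}
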